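\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Local monomialization of defectless extensions]{A short proof of local monomialization for defectless extensions in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
This paper gives a short proof of Cutkosky's theorem that an extension of two dimensional excellent local domains can be made monomial along a valuation without defect.

Throughout, $K^*/K$ is a finite separable extension of fields, $\nu^*$ is a valuation of $K^*$ and $\nu=\nu^*|K$. We study local domains $R$ and $S$, with quotient fields $K$ and $K^*$, such that $\nu^*$ dominates $S$ and $S$ dominates $R$. Our conventions are collected in Section \ref{SecPre}.

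\subsection{Local monomialization.}

\begin{Definition}\label{DefMon}
An extension $A\rightarrow B$ of $n$ dimensional regular local rings is called monomial if, for suitable regular systems of parameters $u_1,\ldots,u_n$ of $A$ and $x_1,\ldots,x_n$ of $B$, each $u_i$ is a unit of $B$ times $x_1^{a_{i1}}\cdots x_n^{a_{in}}$, where the $a_{ij}$ are nonnegative integers and $\det(a_{ij})\ne 0$.
\end{Definition}

The problem is to reach this form from $R\rightarrow S$ by blowing up both rings along the valuation. Cutkosky \cite{C1} solved it for algebraic function fields of characteristic zero, in every dimension, and showed in \cite{C2} that in positive characteristic it can be impossible already for surfaces. Cutkosky and Piltant proved that for surfaces over an algebraically closed field the only obstruction is the defect (Theorems 7.3 and 7.35 \cite{CP}). The general form of that result is the following theorem, which we prove in Section \ref{SecMon}.

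\begin{Theorem}[Cutkosky, Theorem 1.4 \cite{C3}]\label{Main}
Let $R$ and $S$ be two dimensional excellent local domains whose quotient fields form a finite separable extension $K^*/K$. Assume that $S$ dominates $R$, that the valuation $\nu^*$ of $K^*$ dominates $S$, and that $\delta(\nu^*/\nu)=0$. Then there is a commutative diagram
$$
\begin{array}{ccccc}
R'&\rightarrow& S'&\subset & V_{\nu^*}\\
\uparrow&&\uparrow&&\\
R&\rightarrow &S&&
\end{array}
$$
in which $R'\rightarrow S'$ is monomial and each vertical arrow is a finite sequence of quadratic transforms along the valuation.
\end{Theorem}

As in \cite{C3}, the characteristic may be mixed, the residue fields are arbitrary, and $S$ is not assumed to be essentially of finite type over $R$. We also recover the strongly monomial forms found there, arbitrarily far along the sequences of quadratic transforms.

In \cite{C3} quadratic transforms are defined for regular rings, and resolution of singularities is used to reach that case. At a singular ring, we take a quadratic transform to include normalization. Some such convention is necessary. For instance, let $R$ be $\QQ[s^2,s^3,t]$ localized at the origin, with $\nu(s)=(1,0)$ and $\nu(t)=(0,1)$ in the lexicographic order. Every ring obtained by only blowing up maximal ideals along $\nu$ has the singular ring $R_{(s^2,s^3)}$ as a localization. The way in which regular rings are first reached plays no part in our proof. One may equally use the blowups of regular centers in \cite{CJS}, or unnormalized blowups of maximal ideals whenever these suffice.

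The defect $\delta$ has the same meaning as in \cite{CP} and \cite{C3}. Let $p$ be the characteristic exponent of the residue field of $\nu$, and let $e$ and $f$ denote ramification index and residue degree. When $K^*/K$ is Galois, the decomposition group of $\nu^*$ has order
\begin{equation}\label{eqDefect}
|G^s(\nu^*/\nu)|=e(\nu^*/\nu)f(\nu^*/\nu)p^{\delta(\nu^*/\nu)},
\end{equation}
with $\delta=0$ if $p=1$. In general one extends $\nu^*$ to a valuation $\nu'$ of a Galois closure $K'$ of $K^*/K$, and puts $\delta(\nu^*/\nu)=\delta(\nu'/\nu)-\delta(\nu'/\nu^*)$.

\subsection{Regularity of the ring lying over.}
The difficult case of Theorem \ref{Main} is that of rational rank 1. We construct $S'$ from $R'$ alone, as a localization $B$ of the integral closure of $R'$ in $K^*$, and check directly that $B$ is regular (Proposition \ref{PropKey}).

Since there is no defect, the $K$-span of the usual $ef$ valuation independent elements is dense in $K^*$. By means of the trace, finitely many approximations, chosen before $R'$, give expansions in these elements of everything integral over $R'$. The main observation is that the same $ef$ elements are also independent for a second valuation, which extends the lexicographic valuation defined by regular parameters of $R'$. The second valuation shows that the terms of the expansions have no poles, and generators of the maximal ideal of $B$ can then be read off. This part of the proof works in every dimension and does not use excellence.

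The question of when a regular local ring has a regular local ring lying over it is Abhyankar's problem of simultaneous resolution \cite{Ab2}. The use of a dual basis for the trace comes from the classical proof of finiteness of integral closure. The relation between defect and valuation independent bases is also well known; see Proposition 4.8 \cite{Ke}. Expansions in such a basis occur in Section 4 of \cite{C3}, where they are used to compute graded rings once monomialization is known. Cutkosky and Mourtada \cite{CM} and San Saturnino \cite{SS} obtain related results on local uniformization in the absence of defect, by means of key polynomials.

\section{Notation and Preliminaries}\label{SecPre}

\subsection{Local algebra.}
We write $m_A$ for the maximal ideal of a local ring $A$. A local ring $B$ dominates $A$ if $A\subset B$ and $m_A\subset m_B$. A local ring of $K$ is a local domain with quotient field $K$. A valuation $\mu$ has valuation ring $V_\mu$, maximal ideal $m_\mu$ and value group $\Gamma_\mu$, and it dominates $A$ if $V_\mu$ does. In that case the units of $A$ are exactly its elements of value zero.

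Let $A$ be a normal local ring of $K$ dominated by $\nu$, and let $C$ be its integral closure in $K^*$. We call
$$
B=C_{m_{\nu^*}\cap C}
$$
the local ring lying over $A$ along $\nu^*$. It is contained in every normal local ring of $K^*$ which contains $A$ and is dominated by $\nu^*$. By going down, $\dim B=\dim A$ (Theorems 9.3 and 9.4 \cite{Mat}). The local ring lying over $V_\nu$ along $\nu^*$ is $V_{\nu^*}$ (Proposition 6, Section 8.6, Chapter VI \cite{Bou}).

\subsection{Valuation theory.}
The three lemmas of this subsection are standard.

\begin{Lemma}\label{LemExt}
With $A$ and $B$ as above, every valuation $\mu$ of $K$ which dominates $A$ has an extension to $K^*$ which dominates $B$.
\end{Lemma}

\begin{proof}
Let $C'$ be the integral closure of $A$ in the Galois closure $K'$, and let $Q$ be a prime of $C'$ over $m_B\cap C$. Any extension of $\mu$ to $K'$ is centered at a prime of $C'$ over $m_A$. The Galois group permutes these primes transitively (Theorem 9.3 \cite{Mat}), so some extension is centered at $Q$. Restrict it to $K^*$.
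\end{proof}

\begin{Lemma}\label{LemInd}
Let $(L^*,\mu^*)/(L,\mu)$ be an extension of valued fields. Assume that $c_1,\ldots,c_f\in V_{\mu^*}$ have linearly independent residues over $V_\mu/m_\mu$, and that $0\ne h\in L^*$ satisfies $k\mu^*(h)\notin\Gamma_\mu$ for $0<k<e$. Then for all $a_{lk}\in L$,
$$
\mu^*\Big(\sum_{l=1}^f\sum_{k=0}^{e-1}a_{lk}c_lh^k\Big)=\min_{l,k}\mu^*(a_{lk}c_lh^k).
$$
In particular, the $ef$ elements $c_lh^k$ are linearly independent over $L$.
\end{Lemma}

\begin{proof}
The sum $\sigma_k=\sum_la_{lk}c_l$ has value $\min_l\mu(a_{lk})$, as one sees by dividing by a coefficient of least value and taking residues. So the values of the nonzero elements $\sigma_kh^k$ lie in different cosets of $\Gamma_\mu$, and are distinct.
\end{proof}

\begin{Lemma}\label{LemDeg}
Assume that $\nu^*$ has rank 1 and $\delta(\nu^*/\nu)=0$. Then the completions of the valued fields $K$ and $K^*$ satisfy $[\widehat{K^*}:\widehat K]=e(\nu^*/\nu)f(\nu^*/\nu)$.
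\end{Lemma}

\begin{proof}
In a finite Galois extension of rank 1 valued fields, the decomposition group is the Galois group of the extension of completions (Proposition 9.6, Chapter II \cite{N}). Hence $[\widehat{K^*}:\widehat K]=|G^s(\nu'/\nu)|/|G^s(\nu'/\nu^*)|$. Now apply (\ref{eqDefect}) to $K'/K$ and $K'/K^*$, and use that $e$ and $f$ are multiplicative in towers.
\end{proof}

\subsection{Birational geometry in dimension two.}
Let $T$ be a two dimensional excellent local domain, dominated by a valuation $\mu$ of its quotient field. The sequence of quadratic transforms along $\mu$ is
$$
T=T_0\rightarrow T_1\rightarrow T_2\rightarrow\cdots,
$$
where $T_{i+1}$ is the local ring of the center of $\mu$ on the normalized blowup of $m_{T_i}$. If $T_i$ is regular, then so is the blowup, and normalization has no effect. If $T_i$ is a DVR, then $T_i=V_\mu$ and the sequence is constant from there on. Each $T_i$ is essentially of finite type over $T$, and the dimension formula (Theorem 15.6 \cite{Mat}) reads
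\begin{equation}\label{eqDim}
\dim T_i=2-\trdeg_{T/m_T}T_i/m_{T_i}.
\end{equation}

We quote the following classical results. Each concerns a single field, and each is also used in \cite{C3}.

\begin{Theorem}\label{ThmSeq}
With the above notation:
\begin{enumerate}
\item[1)] {\rm (Lipman \cite{Li})} $T_i$ is regular for all large $i$.
\item[2)] {\rm (Abhyankar, Lemma 12 \cite{Ab1})} $\bigcup_iT_i=V_\mu$.
\item[3)] {\rm (Embedded resolution of curves, Theorem 2 \cite{Ab1} and Tag 0BIC \cite{St})} Assume that all $T_i$ have dimension two, and let $0\ne a\in V_\mu$. Then there are arbitrarily large $i$ such that $a$ is a unit of $T_i$ times a monomial in a regular system of parameters of $T_i$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Abhyankar, Theorem 3 \cite{Ab1}]\label{ThmFact}
Let $A$ and $A'$ be two dimensional regular local rings with the same quotient field. If $A'$ dominates $A$, then $A'$ is obtained from $A$ by finitely many quadratic transforms. In particular, $A'$ is essentially of finite type over $A$.
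\end{Theorem}

\section{Monomialization of defectless extensions}\label{SecMon}

This section contains the proof of Theorem \ref{Main}. The division into cases, and the arguments for valuations of rational rank 2 and for divisorial valuations, are essentially those of \cite{CP} and \cite{C3}. What is new is the treatment of rational rank 1.

For that case, the proof in \cite{C3} blows up both rings until their parameters are related by $u=\gamma x^a$ and $v=x^b\phi$, with $\gamma$ a unit. It builds an intermediate normal ring, using the theory of complete ideals and Zariski's main theorem, and computes the degree of an extension of completed local rings (Proposition 3.1 \cite{C3}). It identifies this degree with $efp^\delta$ by stabilizing splitting groups (Proposition 3.4 \cite{C3}), and finally removes the factor $x^b$ by a calculation with blowups of both rings. We know of no other earlier proof in this generality. All of these steps are replaced here by Proposition \ref{PropKey}.

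\subsection{Lifting regular parameters.}

\begin{Proposition}\label{PropKey}
Assume that $\nu^*$ has rational rank 1 and $\delta(\nu^*/\nu)=0$. Put $e=e(\nu^*/\nu)$ and $f=f(\nu^*/\nu)$. There are a finite set $F\subset V_\nu$ and a nonzero element $g\in m_\nu$ with the following property.

Let $A$ be a regular local ring of $K$ which is dominated by $\nu$ and contains $F$. Assume that $A$ has a regular system of parameters $u,v_2,\ldots,v_n$ such that $g$ is a unit of $A$ times a power of $u$. Let $B$ be the local ring lying over $A$ along $\nu^*$. Then
\begin{enumerate}
\item[1)] $B$ is regular, with a regular system of parameters $x,v_2,\ldots,v_n$ such that $u=\gamma x^e$ for a unit $\gamma$ of $B$.
\item[2)] The class of $\nu^*(x)$ generates $\Gamma_{\nu^*}/\Gamma_\nu$.
\item[3)] $B/m_B$ has a basis over $A/m_A$ which is also a basis of $V_{\nu^*}/m_{\nu^*}$ over $V_\nu/m_\nu$.
\end{enumerate}
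\end{Proposition}

\begin{proof}
\emph{Step 1. The choice of $g$ and $F$.}
The group $\Gamma_{\nu^*}$ embeds in $\QQ$, so its finite quotient $\Gamma_{\nu^*}/\Gamma_\nu$ is cyclic. Choose $0\ne h\in m_{\nu^*}$ whose value generates this quotient, and $g\in K$ with $\nu(g)=e\nu^*(h)$. Choose $c_1,\ldots,c_f\in V_{\nu^*}$ whose residues are a basis of $V_{\nu^*}/m_{\nu^*}$ over $V_\nu/m_\nu$. The indices $l$ and $k$ will range over $1\le l\le f$ and $0\le k<e$.

Completion changes neither value groups nor residue fields. So by Lemmas \ref{LemInd} and \ref{LemDeg}, the $c_lh^k$ are a basis of $\widehat{K^*}$ over $\widehat K$, and their $K$-span is dense in $K^*$. This is our only use of the assumption on the defect.

Let $w_1,\ldots,w_r$ be a basis of $K^*$ over $K$ consisting of elements integral over $V_\nu$, and let $z_1,\ldots,z_r$ be the dual basis for the trace form. By density, we can write
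\begin{equation}\label{eqApprox}
z_s=\sum_{l,k}a_{slk}c_lh^k+g\varepsilon_s\quad\mbox{with $a_{slk}\in K$ and $\varepsilon_s\in V_{\nu^*}$.}
\end{equation}
Since $\nu$ has rank 1, there is an $N$ such that all $g^Na_{slk}$ are in $V_\nu$. Since $V_{\nu^*}$ lies over $V_\nu$, each of $c_l$, $\varepsilon_s$ and $h^e/g$ is a quotient of two elements integral over $V_\nu$, with denominator of value zero. Choose equations of integral dependence over $V_\nu$ for these numerators and denominators and for the $w_s$. Let $F$ consist of the coefficients of these equations and the elements $g^Na_{slk}$.

Now let $A$ and $B$ be as in the statement, and let $C$ be the integral closure of $A$ in $K^*$. Because $F\subset A$,
\begin{equation}\label{eqData}
w_s\in C,\qquad a_{slk}\in A[1/u],\qquad \varepsilon_s\in B,\qquad c_l,\ h^e/g\in B^\times.
\end{equation}
Because $\nu^*$ dominates $A$ and $B$, the choice of the $c_l$ gives
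\begin{equation}\label{eqRes}
\mbox{if $a_1,\ldots,a_f\in A$ and $\textstyle\sum_la_lc_l\in m_B$, then $a_1,\ldots,a_f\in m_A$.}
\end{equation}

\emph{Step 2. The parameter $x$.}
Write $y\sim y'$ when $y/y'\in B^\times$. We have $h^e\sim g\sim u^d$ for some $d>0$. Thus $e\nu^*(h)=d\nu(u)$, and since $\nu^*(h)$ has order $e$ modulo $\Gamma_\nu$, the integers $d$ and $e$ are coprime. Choose $\alpha,\beta\in\ZZ$ with $\alpha d+\beta e=1$, and put $x=h^\alpha u^\beta$. Then
\begin{equation}\label{eqx}
x^e\sim u^{\alpha d+\beta e}=u\qquad\mbox{and}\qquad x^d\sim h^{\alpha d+\beta e}=h.
\end{equation}
As $B$ is normal, the first relation shows that $x\in m_B$. The second proves 2).

\emph{Step 3. A second valuation.}
Let $\mu$ be the valuation of $K$ obtained by composing the $u$-adic valuation of $A$, the $v_2$-adic valuation of $A/(u)$, and so on. It dominates $A$, its residue field is $A/m_A$, and its value group is $\ZZ^n$ with the lexicographic order. Its first coordinate is the $u$-adic order, and $\mu(u)=(1,0,\ldots,0)$. By Lemma \ref{LemExt}, it has an extension $\mu^*$ to $K^*$, with values in $\QQ^n$, which dominates $B$. By (\ref{eqx}),
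$$
\mu^*(x)=(1/e,0,\ldots,0)\qquad\mbox{and}\qquad\mu^*(h)=(d/e,0,\ldots,0).
$$
So $k\mu^*(h)\notin\ZZ^n$ for $0<k<e$. By (\ref{eqRes}), the residues of the $c_l$ in $V_{\mu^*}/m_{\mu^*}$ are linearly independent over $A/m_A$. Hence Lemma \ref{LemInd} applies to $\mu^*/\mu$, with the same elements $c_l$ and $h$.

\emph{Step 4. The inclusion}
\begin{equation}\label{eqKey}
C\subset Ac_1+\cdots+Ac_f+xB.
\end{equation}
Let $z\in C$. Then
\begin{equation}\label{eqTr}
z=\sum_s\Tr(zw_s)z_s,
\end{equation}
and $\Tr(zw_s)\in A$, since $zw_s\in C$ and $A$ is normal. Substituting (\ref{eqApprox}) and using (\ref{eqData}), we get
$$
z=\sum_{l,k}a_{lk}c_lh^k+g\varepsilon\quad\mbox{with $a_{lk}\in A[1/u]$ and $\varepsilon\in B$.}
$$
Since $z-g\varepsilon\in B$, we have $\mu^*(z-g\varepsilon)\ge0$. By Step 3, every term satisfies $\mu^*(a_{lk}c_lh^k)\ge 0$. If $a_{lk}\ne0$, write $a_{lk}=bu^q$ with $q\in\ZZ$ and $b\in A\setminus uA$. Then
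$$
a_{lk}c_lh^k\sim b\,x^{qe+kd},
$$
and the first coordinate of $\mu^*$ shows that $qe+kd\ge0$. For $k=0$, this says that $a_{l0}\in A$. For $0<k<e$, the integer $qe+kd$ is not divisible by $e$, so it is positive and the term lies in $xB$. Finally $g\varepsilon\in xB$. This proves (\ref{eqKey}).

\emph{Step 5. Conclusion.}
The ideal $m_B\cap C$ is maximal in $C$, since it lies over $m_A$. So $C$ maps onto $B/m_B$, and 3) follows from (\ref{eqKey}) and (\ref{eqRes}). The same two statements give $m_B\cap C\subset m_AB+xB$. Since $m_B\cap C$ generates $m_B$ and $u\in xB$, we obtain
$$
m_B=(x,v_2,\ldots,v_n)B.
$$
By (\ref{eqTr}), $C$ is a submodule of $\sum_sAz_s$, so $B$ is Noetherian. It has dimension $n$, and so it is regular. Together with (\ref{eqx}), this proves 1).
\end{proof}

\subsection{Rational rank 1.}
For the rest of the paper, $R$, $S$ and $\nu^*$ are as in Theorem \ref{Main}, and
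$$
R=R_0\rightarrow R_1\rightarrow\cdots,\qquad S=S_0\rightarrow S_1\rightarrow\cdots
$$
are the sequences of quadratic transforms along $\nu$ and $\nu^*$. Each $R_i$ is a localization of a finitely generated $R$-algebra, and by 2) of Theorem \ref{ThmSeq} the generators lie in $S_j$ for large $j$. The denominators have value zero, so they are units in $S_j$. Thus
\begin{equation}\label{eqDom}
\mbox{for each $i$, $S_j$ is regular and dominates $R_i$ for all large $j$.}
\end{equation}

In this subsection and the next we assume that $V_\nu/m_\nu$ is algebraic over $R/m_R$. Then $V_{\nu^*}/m_{\nu^*}$ is algebraic over $S/m_S$, and by (\ref{eqDim}) all the $R_i$ and $S_j$ have dimension two.

\begin{Theorem}\label{ThmRk1}
Assume that $\nu^*$ has rational rank 1. Then there are pairs $(i,j)$, with $i$ and $j$ arbitrarily large, such that $R_i$ and $S_j$ are regular, $S_j$ lies over $R_i$, and the conclusions of Proposition \ref{PropKey} hold with $A=R_i$ and $B=S_j$. In particular, there are regular parameters $u,v$ in $R_i$ and $x,y$ in $S_j$, and a unit $\gamma\in S_j$, with
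$$
u=\gamma x^{e(\nu^*/\nu)},\qquad v=y.
$$
\end{Theorem}

\begin{proof}
Take $F$ and $g$ from Proposition \ref{PropKey}, and let $I$ be the set of $i$ such that $A=R_i$ satisfies its hypotheses. We first check that $I$ is infinite. By Theorem \ref{ThmSeq}, there are arbitrarily large $i$ such that $R_i$ is regular, contains $F$, and has regular parameters $u,v$ in which $g$ is a unit times a monomial. Say $\nu(u)\le\nu(v)$. If the inequality is strict, then $u,v/u$ are regular parameters of $R_{i+1}$ in which $g$ is again a unit times a monomial. Since $\nu(v)/\nu(u)$ is rational, Euclid's algorithm brings us after finitely many such steps to the case $\nu(u)=\nu(v)$. In that case $v/u$ is a unit of $R_{i+1}$, so $g$ is a unit times a power of $u$. Moreover $u$ is a regular parameter of $R_{i+1}$, because $R_i[v/u]/(u)$ is a polynomial ring over $R_i/m_{R_i}$. So $i+1\in I$.

For $i\in I$, let $B_i$ be the local ring lying over $R_i$ along $\nu^*$. By Proposition \ref{PropKey}, it is regular of dimension two. The $B_i$ increase with $i$, and their union is the local ring lying over $\bigcup R_i=V_\nu$, which is $V_{\nu^*}$. It remains to find these rings among the $S_j$.

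Fix $i_0\in I$. By (\ref{eqDom}), for any large $j_0$ the ring $S_{j_0}$ is regular and dominates $R_{i_0}$. Being normal, it dominates $B_{i_0}$. By Theorem \ref{ThmFact}, it is a localization of a finitely generated $B_{i_0}$-algebra. For all large $i\in I$, the ring $B_i$ contains the generators, and so it dominates $S_{j_0}$. By Theorem \ref{ThmFact} again, $B_i$ is obtained from $S_{j_0}$ by quadratic transforms. These are along $\nu^*$, since $\nu^*$ dominates $B_i$. Thus $B_i=S_j$ for some $j\ge j_0$.
\end{proof}

\subsection{Rational rank 2.}
The argument in this case makes no use of the defect.

\begin{Theorem}\label{ThmRk2}
Assume that $\nu^*$ has rational rank at least 2. Then there are pairs $(i,j)$, with $i$ and $j$ arbitrarily large, such that $S_j$ dominates $R_i$ and $R_i\rightarrow S_j$ is monomial.
\end{Theorem}

\begin{proof}
Choose $a,b\in V_\nu$ with rationally independent values. By 3) of Theorem \ref{ThmSeq}, there are arbitrarily large $i$ such that $ab$ is a unit times a monomial in regular parameters $u,v$ of $R_i$. By unique factorization, the same is true of $a$ and of $b$. Hence $\nu(u)$ and $\nu(v)$ are rationally independent. Applying the same argument to $uv$ in the sequence $(S_j)$, and using (\ref{eqDom}), we find arbitrarily large $j$ such that $S_j$ dominates $R_i$ and
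$$
u=\gamma_1x^{a_{11}}y^{a_{12}},\qquad v=\gamma_2x^{a_{21}}y^{a_{22}},
$$
where $x,y$ are regular parameters and $\gamma_1,\gamma_2$ are units of $S_j$. The independence of $\nu(u)$ and $\nu(v)$ forces the matrix of exponents to be nonsingular.
\end{proof}

Although Theorem \ref{Main} does not require it, the sharper form in Theorem 3.7 \cite{C3} comes from the same construction. By the case of equality in Abhyankar's inequality (Theorem 1 \cite{Ab1}), both value groups are isomorphic to $\ZZ^2$ and both residue fields are finite over $R/m_R$. So for large $i$ and $j$, the residue fields of $R_i$ and $S_j$ are those of $\nu$ and $\nu^*$. Choose $a,b$ whose values generate $\Gamma_\nu$, and in the second step multiply $uv$ by two elements of $V_{\nu^*}$ whose values generate $\Gamma_{\nu^*}$. Then the values of $u,v$ and of $x,y$ are bases of the two groups, and the matrix of exponents has determinant $\pm e(\nu^*/\nu)$.

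\subsection{Proof of Theorem \ref{Main}.}
If $V_\nu/m_\nu$ is algebraic over $R/m_R$, take $R'=R_i$ and $S'=S_j$ from Theorem \ref{ThmRk1} or Theorem \ref{ThmRk2}, according to the rational rank.

Otherwise, by Theorem \ref{ThmSeq}, some $R_i$ is regular and has a residue field which is transcendental over $R/m_R$. By (\ref{eqDim}), this $R_i$ is a DVR, so $R_i=V_\nu$. By (\ref{eqDom}), some regular $S_j$ dominates $V_\nu$. Being normal, $S_j$ contains the local ring lying over $V_\nu$, and so $S_j=V_{\nu^*}$. Thus $R_i\rightarrow S_j$ is a local extension of DVRs, which is monomial with $n=1$. \qed

\begin{thebibliography}{99}

\bibitem{Ab1} S. Abhyankar, On the valuations centered in a local domain, Amer. J. Math. 78 (1956), 321--348.

\bibitem{Ab2} S. Abhyankar, Simultaneous resolution for algebraic surfaces, Amer. J. Math. 78 (1956), 761--790.

\bibitem{Bou} N. Bourbaki, Commutative Algebra, Chapters 1--7, Springer, 1998.

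\bibitem{CJS} V. Cossart, U. Jannsen and S. Saito, Desingularization: Invariants and Strategy. Application to Dimension 2, Lecture Notes in Math. 2270, Springer, 2020.

\bibitem{C1} S. D. Cutkosky, Local monomialization and factorization of morphisms, Ast\'erisque 260 (1999).

\bibitem{C2} S. D. Cutkosky, Counterexamples to local monomialization in positive characteristic, Math. Ann. 362 (2015), 321--334.

\bibitem{C3} S. D. Cutkosky, Ramification of valuations and local rings in positive characteristic, arXiv:1508.03362.

\bibitem{CM} S. D. Cutkosky and H. Mourtada, Defect and local uniformization, arXiv:1711.02726.

\bibitem{CP} S. D. Cutkosky and O. Piltant, Ramification of valuations, Adv. Math. 183 (2004), 1--79.

\bibitem{Ke} K. S. Kedlaya, Basis discrepancies for extensions of valued fields, arXiv:math/0604212.

\bibitem{Li} J. Lipman, Desingularization of two-dimensional schemes, Ann. of Math. 107 (1978), 151--207.

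\bibitem{Mat} H. Matsumura, Commutative Ring Theory, Cambridge University Press, 1986.

\bibitem{N} J. Neukirch, Algebraic Number Theory, Springer, 1999.

\bibitem{SS} J.-C. San Saturnino, Defect of an extension, key polynomials and local uniformization, arXiv:1412.7697.

\bibitem{St} The Stacks Project Authors, The Stacks Project, \texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
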